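# ASYMMETRIC RANDOM WALK IN A MULTI-ZONE ENVIRONMENT: THE INTERFACE EXPANSION IN ALL ORDERS AND ITS OPTIMAL RATE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the continuous limit of a one-dimensional random walk through any number of zones with independent diffusivities and drift velocities. The interface expansion of the probability distribution, which Nazarenko and Blavatska carried to first order, is resummed into a geometrically convergent series. Its explicit error bound holds at all times, for any contrast between zones and either sign of the drift, and does not contain the number of zones. For their model, even with independent zone velocities, every term is a finite combination of Gaussians and error functions. We also prove a lower bound for all expansions whose terms involve at most $M$ zones each, and construct one that attains it at large diffusivity ratio $R$. Without drift, the order necessary and sufficient for accuracy $\varepsilon$ is asymptotically $\frac12R^{1/4}\ln(1/\varepsilon)$.

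## I. INTRODUCTION

This paper continues the study of a random walk (RW) in an $N$-zone environment begun by Nazarenko and Blavatska [1,2]. They wrote the probability distribution function (PDF) as a formal series in a parameter $\kappa$ that switches on the interfaces, and kept the first correction. That correction requires weak contrast and has no static limit when the origin attracts the walker. Ref. [2] leaves open the resummation of the series and the extension to independent velocities and smoothly varying diffusivity.

Related problems arise for transport in porous and biological media and for threshold models in finance. With drift, explicit solutions are known for one interface [3,4]. The closest time-domain result is the series of Dereudre, Mazzonetto and Roelly for two interfaces and constant drift [5]. For any $N$, the Laplace transform is known [6,7], and there are contour-integral representations [8,9]. Drift-free reflection expansions [10] and the two-media lattice walk [11] have also been studied. We know of no earlier closed-form time-domain expansion with drift whose error is controlled uniformly in $N$.

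Our first goal is such an expansion, given by Eqs. (7), (8) and (18). For the model of [2] its convergence ratio is $(\sqrt R-1)/(\sqrt R+1)$, where $R=d_{\max}/d_{\min}$. Our second goal is to find how fast any expansion in the number of participating zones can converge. The answer, asymptotically exact at large contrast, is Eq. (28).

Several ideas are borrowed. Conformal mapping of a coupling constant is known for the Born series [12] and for static conduction in composites [13]; see [14] for related constructions for waves. Analytic dependence of elliptic operators and heat kernels on accretive coefficients is established in [15]. Our lower bound combines symmetrization [16] with one-dimensional homogenization. To reach that bound we go beyond the accretive range, using a multiplier whose phase depends on the solution.

Section II fixes the model. The terms of the expansion are found in Section III and resummed in Section IV. Section V treats the probability function and the variance. The optimal rate is studied in Section VI, and we close with a discussion.

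## II. RW IN $N$-ZONE ENVIRONMENT WITH INDEPENDENT VELOCITIES

Let points $a_1<\dots<a_{N-1}$ divide the axis into $N$ zones. In zone $n$ the walker steps to the right or left with probability $d_n\pm v_n/2$, where $d_n>0$, and otherwise stays in place. Mirror symmetry is not assumed. As in [2], we work in the diffusion approximation,

$$
\partial_tP=\partial_x^2(DP)-\partial_x(vP),\qquad P(x,0)=\delta(x-x_0),\tag{1}
$$

where $D=d_n$ and $v=v_n$ in zone $n$. Both $DP$ and the flux $vP-\partial_x(DP)$ are continuous at the interfaces.

Following [1,2], we put $\xi(x)=\int_0^xD^{-1/2}dx'$, $b_n=\xi(a_n)$, $\xi_0=\xi(x_0)$ and $P=\mathcal P/\sqrt D$. Then

$$
\partial_t\mathcal P=\partial_\xi\big[e^{W}\partial_\xi(e^{-W}\mathcal P)\big],\qquad
W=\int_0^\xi\frac{v}{\sqrt D}\,d\xi'-\frac12\ln D+\text{const}.\tag{2}
$$

Let $V_\pm$ be the values of $v/\sqrt D$ at $\pm\infty$, and let $\bar V=\max|V_\pm|$. We write $W=W_0+U$, with $W_0=V_\pm\xi$ for $\pm\xi\ge0$. The function $U$ is constant near each infinity. We fix $\Delta>0$ and the constant in (2) so that

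$$
|U|\le\Delta/2 .
$$

In the model of [2], $W_0=V|\xi|$ and $\xi_0=0$, and one can take $\Delta=\frac12\ln R$ regardless of the number and widths of the zones.

The coupling is introduced through $m=e^{W_0+\kappa U}$, so that $\kappa=1$ is the physical value. The Laplace transform of the PDF is $\hat{\mathcal P}=mf$, where

$$
f'=-J/m,\qquad J'=-smf,\qquad J(\xi_0+)-J(\xi_0-)=1.\tag{3}
$$

Here $f$ is continuous, and so is $J$ away from $\xi_0$.

Let $f_\pm$ be the source-free solutions equal to $\exp(-W_0/2-|\xi|\sqrt{s+V_\pm^2/4})$ near $\pm\infty$. They are holomorphic in $\kappa\in\mathbb C$ and $s\notin(-\infty,0]$. The standard Green function formula reads

$$
\hat{\mathcal P}=\frac{m(\xi)f_-(\xi_<)f_+(\xi_>)}{\mathcal W},\qquad
\mathcal P=\frac1{2\pi i}\int_\Gamma e^{st}\hat{\mathcal P}\,ds.\tag{4}
$$

Here $\xi_<$ and $\xi_>$ are the smaller and larger of $\xi,\xi_0$, and $\mathcal W=m(f_-'f_+-f_-f_+')$ is constant. The contour $\Gamma$ consists of the arc $|s|=\lambda/t$, $|\arg s|\le\psi$, and two rays $\arg s=\pm\psi$, with $\lambda\ge1$ and $\pi/2<\psi<\pi$. We use (4) also for complex $\kappa$, and abbreviate

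$$
\Omega(\xi)=e^{[W_0(\xi)-W_0(\xi_0)]/2},\qquad \omega(t)=t^{-1/2}+\bar V.
$$

## III. FINDING THE PDF IN ALL ORDERS

Let $\mathcal S_r(\xi,t)$ be the coefficient of $\kappa^r$ in $\mathcal P$. Analyticity in $\kappa$ is proved in Section IV. In this Section we take $W_0=V|\xi|$, which covers every mirror-symmetric environment and leaves all inner velocities free.

Put $\nu=V/2$ and $k=\sqrt{s+\nu^2}$. At $\kappa=0$, the transform with a source at $\eta$ and its derivative $K=\partial_\eta G$ are

$$
\begin{aligned}
G(\xi,\eta)&=\frac{e^{\nu(|\xi|-|\eta|)}}{2k}\Big[e^{-k|\xi-\eta|}-\frac{\nu}{k+\nu}e^{-k(|\xi|+|\eta|)}\Big],\\
K(\xi,\eta)&=\frac{e^{\nu(|\xi|-|\eta|)}}{2}\Big[\operatorname{sgn}(\xi-\eta)e^{-k|\xi-\eta|}
-\frac{\nu\operatorname{sgn}\eta}{k}\big(e^{-k|\xi-\eta|}-e^{-k(|\xi|+|\eta|)}\big)\Big],
\end{aligned}\tag{5}
$$

with $\operatorname{sgn}0=0$. As a function of $\xi$, $K$ solves the unperturbed source-free equation and jumps by one at $\eta$, while its flux $-K'+W_0'K$ is continuous.

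For a uniform field $W_0=V\xi$, omit the terms with $|\xi|+|\eta|$, replace $\operatorname{sgn}\eta$ by one, and use the prefactor $e^{\nu(\xi-\eta)}$. The general construction below is unchanged.

Inside the zones, $U$ has slope $u=v/\sqrt D-W_0'$, which has bounded support. At $b_n$ it jumps by $h_n=\frac12\ln(d_n/d_{n+1})$. We define $\hat{\mathcal P}(b_n)$ as the mean of the two one-sided limits. Continuity of $f$ then says that $\hat{\mathcal P}$ jumps by $2\tanh(\kappa h_n/2)\hat{\mathcal P}(b_n)$. Therefore

$$
\begin{aligned}
&\hat{\mathcal P}(\xi)=G(\xi,\xi_0)+\int K(\xi,\eta)\hat{\mathcal P}(\eta)\,\mu(d\eta),\\
&\mu=\kappa u\,d\eta+\sum_n2\tanh\frac{\kappa h_n}{2}\,\delta_{b_n}\equiv\sum_{j\ge1}\kappa^j\mu_j .
\end{aligned}\tag{6}
$$

Indeed, the difference between the two sides of the first equation is continuous, has continuous unperturbed flux, and solves the unperturbed source-free problem with the prescribed behavior at infinity. Hence it vanishes.

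For fixed $s$ and small $\kappa$, iteration of (6) converges, because $K$ is bounded on the support of $\mu$ and $\|\mu\|=O(\kappa)$. Thus $\hat{\mathcal S}_0=G(\xi,\xi_0)$ and

$$
\hat{\mathcal S}_r=\sum_{l=1}^r\ \sum_{j_1+\dots+j_l=r}\int K(\xi,\eta_l)\cdots K(\eta_2,\eta_1)\,G(\eta_1,\xi_0)\prod_{i=1}^l\mu_{j_i}(d\eta_i).\tag{7}
$$

The prefactors in (5) telescope to $\Omega$. If $u=0$, as in [2], the integrals are finite sums. Then $\hat{\mathcal S}_r/\Omega$ is a finite combination of the functions $e^{-kL}k^{-j}(k+\nu)^{-1}$, where $j\ge0$ and $L\ge0$ is a path length.

This remains true for $u\ne0$, with coefficients piecewise polynomial in $\xi$. To see it, split each successive integral at $0$, $\xi_0$, the $b_n$ and the next variable. On each piece we integrate a polynomial times $e^{-kL(\eta)}$, with $L\ge0$ linear. This produces only polynomials, powers of $1/k$ and endpoint values of the exponential.

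The inverse transforms $E_j(L,t)$ of these functions follow from the tables [17] and the identity $\nu/[k(k+\nu)]+1/(k+\nu)=1/k$:

$$
\begin{aligned}
&E_0=\frac{e^{-\nu^2t-L^2/4t}}{\sqrt{\pi t}}-\nu e^{\nu L}\operatorname{erfc}\Big(\frac{L}{2\sqrt t}+\nu\sqrt t\Big),\\
&\nu E_j+E_{j-1}=e^{-\nu^2t}(4t)^{j/2-1}\,\mathrm i^{\,j-2}\!\operatorname{erfc}\Big(\frac L{2\sqrt t}\Big),\qquad j\ge1.
\end{aligned}\tag{8}
$$

Here $\mathrm i^n\!\operatorname{erfc}$ is the repeated integral of erfc, and $\mathrm i^{-1}\!\operatorname{erfc}z=2e^{-z^2}/\sqrt\pi$. At $\nu=0$ the second line gives $E_{j-1}$ directly. Equations (7) and (8) express every $\mathcal S_r$ in closed form.

For the symmetric model of [2], with interfaces $\pm b_n$, the term $\mathcal S_0=\frac12e^{\nu|\xi|}E_0(|\xi|,t)$ is the function $\varphi$ found there. The next term is

$$
\begin{aligned}
\mathcal S_1=\frac{e^{\nu|\xi|}}4\sum_{b_n>0}h_n\Big\{&\big[\operatorname{sgn}(|\xi|-b_n)E_0-\nu E_1\big]\big(\big||\xi|-b_n\big|+b_n,t\big)\\
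&-\big[E_0-\nu E_1\big]\big(|\xi|+2b_n,t\big)\Big\}.
\end{aligned}\tag{9}
$$

At $V=0$ this agrees with [2], where the interface strength is $\beta_n=-\sinh h_n\simeq-h_n$. At $V\ne0$ it differs. Ref. [2] propagates from $b_n$ with a shifted copy of $\varphi$, whereas the field $V\operatorname{sgn}\xi$ is not translation invariant and requires $G$. This correction restores the static limit, as shown in Section V.

## IV. RESUMMATION OF THE INTERFACE SERIES

The series $\sum_r\mathcal S_r$ need not converge. For one interface without drift, (6) is linear in $\tanh(\kappa h_1/2)$, which has poles at $\kappa=\pm i\pi/h_1$. We therefore look for a domain of analyticity common to all environments. From now on $V_\pm$ are arbitrary.

### A. Estimate in the Laplace domain

Write $\kappa\Delta=X+i\theta$ and $\alpha=\arg s$. The phase of $m$ is $\vartheta=\theta U/\Delta$, so $|\vartheta|\le|\theta|/2$. Put

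$$
I_1=|J|^2/|m|,\qquad I_2=|s||m||f|^2,\qquad I=I_1+I_2 .
$$

Away from the source, (3) gives

$$
-(J\bar f)'=e^{i\vartheta}\big(I_1+e^{i\alpha}I_2\big).\tag{10}
$$

Suppose that $|\theta|+|\alpha|<\pi$. Then $H=\operatorname{Re}(e^{-i\alpha/2}J\bar f)$ satisfies

$$
|H|\le|Jf|,\qquad -H'\ge cI,\qquad |H(\xi_0+)-H(\xi_0-)|\le|f(\xi_0)|,\tag{11}
$$

with

$$
c=\cos\frac{|\theta|+|\alpha|}2>0.\tag{12}
$$

The following three steps use only (11). They will be applied to another $H$ in Section VI.

First, $\mathcal W\ne0$. Otherwise there would be a nonzero source-free solution with $Jf\to0$ at both infinities. Integrating $-H'\ge cI$ would give $I=0$, a contradiction.

Second, let $Q_0=\int_{\mathbb R}I\,d\xi$, and let $Q(\xi)$ be the integral of $I$ over the half-line that starts at $\xi$ and points away from $\xi_0$. From (11),

$$
cQ_0\le|f(\xi_0)|,\qquad cQ\le|Jf|\le\frac{|Q'|}{2\sqrt{|s|}}.
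$$

Hence $Q(\xi)\le Q_0\exp(-2c\sqrt{|s|}\,|\xi-\xi_0|)$.

Third, let $k_0>0$ solve $k_0(k_0+\bar V)=|s|$. The inequality $2|ff'|\le k_0|f|^2+|f'|^2/k_0$ gives

$$
\big|(e^{W_0}|f|^2)'\big|\le\frac{e^{W_0}}{k_0}\big(|f'|^2+|s||f|^2\big)\le\frac{e^{|X|/2}}{k_0}I .
$$

Integrating from infinity, we get $e^{W_0}|f|^2\le e^{|X|/2}Q/k_0$. At $\xi_0$ both half-lines can be used, so $Q$ may be replaced there by $Q_0/2$. Together with $cQ_0\le|f(\xi_0)|$, this yields $Q_0\le e^{|X|/2-W_0(\xi_0)}/(2c^2k_0)$.

Since $|m|\le e^{W_0+|X|/2}$ and $1/k_0\le|s|^{-1/2}+\bar V/|s|$, we arrive at

$$
|\hat{\mathcal P}|\le\frac{e^{|X|}\,\Omega}{\sqrt2\,c}\Big(\frac1{\sqrt{|s|}}+\frac{\bar V}{|s|}\Big)e^{-c\sqrt{|s|}\,|\xi-\xi_0|}.\tag{13}
$$

### B. Conformal mapping

Let $\delta=\pi/2-|\theta|>0$ and choose $\psi=\pi/2+\delta/2$. On $\Gamma$ we have $c\ge\sin(\delta/4)$, and the bracket in (13) is at most $t\omega$. The arc and the rays give

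$$
\frac t{2\pi}\int_\Gamma|e^{st}\,ds|\le\frac34\lambda e^\lambda+\frac1{\pi\sin(\delta/2)}.\tag{14}
$$

Thus $\mathcal P$ is holomorphic in the strip $|\operatorname{Im}\kappa|<\pi/(2\Delta)$. We map this strip onto the unit disc by

$$
\kappa=\frac2\Delta\operatorname{artanh}z,\qquad \kappa=1\iff z=w\equiv\tanh\frac\Delta2.\tag{15}
$$

From $e^{X+i\theta}=(1+z)/(1-z)$ one finds

$$
\delta\ge\cos\theta=\frac{1-|z|^2}{|1-z^2|}\ge1-|z|,\qquad e^{|X|}\le\frac{(1+|z|)^2}{|1-z^2|}.
$$

Consequently $e^{|X|}\delta^{-2}\le2(1-|z|)^{-2}$ and $c\ge(1-|z|)/5$. The function

$$
\frac{\delta^2}{\sin(\delta/4)}\Big[\frac{3e}4+\frac1{\pi\sin(\delta/2)}\Big]
$$

increases on $(0,\pi/2]$ and is less than $16.1$ at the endpoint. Hence, for every $\lambda\ge1$,

$$
|\mathcal P|\le\frac{23\,\lambda e^{\lambda-1}\,\omega\,\Omega}{(1-|z|)^2}\exp\Big[-\frac{1-|z|}5\sqrt{\frac\lambda t}\,|\xi-\xi_0|\Big].\tag{16}
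$$

The Taylor polynomial of $\mathcal P$ of degree $M$ in $z$, evaluated at $z=w$, is

$$
\mathcal P_M=\sum_{r=0}^Mc_{r,M}\,\mathcal S_r,\qquad
c_{r,M}=\frac{\sum_{j\le M}w^j\,[z^j](\operatorname{artanh}z)^r}{(\operatorname{artanh}w)^r},\tag{17}
$$

where $[z^j]$ extracts a Taylor coefficient. The weights lie in $(0,1]$ and depend on the environment only through $\Delta$.

Take $\lambda=1$ in (16) and apply Cauchy's inequality on $|z|=j/(j+2)$. The $j$-th coefficient of $\mathcal P$ is at most $\frac{23}4e^2(j+2)^2\omega\Omega<43(j+2)^2\omega\Omega$. We sum over $j>M$, using $(M+3+i)^2\le(M+3)^2(i+1)(i+2)/2$, and obtain our first main result.

**Result 1.** *For every environment with $|U|\le\Delta/2$, all $\xi,\xi_0$, all $t>0$ and all $M\ge0$,*

$$
\boxed{\ |\mathcal P(\xi,t)-\mathcal P_M(\xi,t)|\le\frac{43\,(M+3)^2\,w^{M+1}}{(1-w)^3}\;\omega(t)\,\Omega(\xi).\ }\tag{18}
$$

*In particular, the exact PDF is $P(x,t)=D(x)^{-1/2}\lim_{M\to\infty}\mathcal P_M(\xi(x),t)$.*

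In the model of [2], $w=(\sqrt R-1)/(\sqrt R+1)$. Both three-zone examples considered there have $R=9/4$, so $w=1/5$.

The proof of (18) never used the step-like form of the coefficients. It holds for any bounded measurable $U$ that is constant near each infinity. It therefore covers smoothly varying diffusivity. With arbitrary jumps $h_n$, it also covers the skew Brownian motion of [5] with any finite number of barriers.

## V. THE PROBABILITY FUNCTION AND THE VARIANCE

The probability function of [2] is $\Pr(x,t)=t^{-1}\int_0^tP(x,t')\,dt'$. The time average of $\omega$ is at most $2\omega(t)$. Hence the time average of $\mathcal P_M$ approximates $\sqrt D\,\Pr$ within twice the right-hand side of (18).

For moments we need spatial decay of the error. Fix $q\in(w,1)$, put $\varrho=w/q$, and apply Cauchy's inequality to (16) on $|z|=\varrho$. Choose $\lambda=1+25\bar V^2t/(1-\varrho)^2$. Half of the exponent in (16) then absorbs $\Omega\le e^{\bar V|\xi-\xi_0|/2}$, and

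$$
|\mathcal P-\mathcal P_M|\le\frac{Cq^M}{\sqrt t}\exp\Big[-\frac{(1-\varrho)|\xi-\xi_0|}{10\sqrt t}\Big].\tag{19}
$$

The constant depends only on $q$, $w$ and the Péclet number $\bar V^2t$.

For a walker starting at an attractor ($W_0=V|\xi|$, $V<0$, $\xi_0=0$), the factor $\Omega$ itself decays. We can keep $\lambda=1$ and obtain

$$
|\mathcal P-\mathcal P_M|\le C'q^M\omega\,e^{-(1-\varrho)\omega|\xi|/5},\tag{20}
$$

where $C'$ depends only on $q$ and $w$.

Let $\Lambda(t)=\langle(x-x_0)^2\rangle$, which is the variance in the symmetric model. Let $\Lambda_M$ be the same integral taken with $\mathcal P_M$. Since $|x-x_0|\le\sqrt{d_{\max}}\,|\xi-\xi_0|$, Eqs. (19) and (20) give, respectively,

$$
|\Lambda-\Lambda_M|\le Cq^Md_{\max}t,\qquad
|\Lambda-\Lambda_M|\le\frac{C'q^Md_{\max}t}{(1+|V|\sqrt t)^2},\tag{21}
$$

with new constants depending on the same quantities as before. The second estimate is uniform over the whole relaxation process.

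Every $\mathcal P_M$ is normalized. Indeed, (16) with large $\lambda$ shows that $\int\mathcal P\,d\xi$ is holomorphic in $\kappa$. This integral equals one for real $\kappa$, so $\int\mathcal S_r\,d\xi=0$ for $r\ge1$.

At $V<0$, Eq. (8) gives $E_j\to2|\nu|^{1-j}e^{-|\nu|L}$ as $t\to\infty$. Every order thus has a static limit. By (20), these limits converge as $M\to\infty$ to the known stationary law [7]. For the model of [2] that law is $P_{\rm eq}\propto D^{-1}e^{-|V||\xi(x)|}$, whereas the zeroth order used there has $D^{-1/2}$ in place of $D^{-1}$.

## VI. THE OPTIMAL CONVERGENCE RATE

We now ask whether a different expansion could converge faster. Consider drift-free environments with zone values $|U_n|\le\Delta/2$, so that $R=e^{2\Delta}$ is the allowed diffusivity ratio.

We say that an approximation to $\mathcal P$ has *order $M$* if it is a sum of terms, each depending on at most $M$ of the $U_n$. The dependence on $\xi,\xi_0,t,\Delta$ and on all positions $b_n$ is unrestricted. By (7), $\mathcal S_r$ is a polynomial of degree $r$ in the $U_n$. Any fixed linear operation on $\mathcal S_0,\dots,\mathcal S_M$ therefore has order $M$, and so does any cluster expansion truncated at $M$ zones.

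Let $q_*$ be the infimum of those $q$ for which approximations of order $M$ achieve an error of at most $Cq^M/\sqrt t$ for all $M$, with $C$ depending only on $q$ and $\Delta$. Result 1 shows that $q_*\le\tanh(\Delta/2)$.

### A. Lower bound

Take $\xi=\xi_0=0$, and put $U=0$ for $|\xi|<1/n$ and for $|\xi|>n$. In the remaining zones $j/n<|\xi|<(j+1)/n$, let $U=\pm\Delta/2$ with probabilities $(1\mp p)/2$. The signs are independent for different $j$, and $-1\le p\le1$.

By the law of large numbers, almost surely

$$
e^{\pm U}\rightharpoonup(1\mp pw)\cosh(\Delta/2),\qquad n\to\infty,
$$

weakly on bounded intervals. For fixed $s\in\Gamma$, the bound on $Q_0$ and Eq. (3) bound $f$ and $J$ in $H^1$ on each half-line. Every subsequence thus has a further subsequence converging locally uniformly. Its limit solves (3) with $m$ and $1/m$ replaced by their weak limits.

That problem has a unique square-integrable solution, with $f(0)=(4s)^{-1/2}\sqrt{(1+pw)/(1-pw)}$. Dominated convergence, justified by (13), gives for the environment average

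$$
\mathbb E_p\,\mathcal P(0,t)\longrightarrow\frac1{\sqrt{4\pi t}}\sqrt{\frac{1+pw}{1-pw}}.\tag{22}
$$

Put $p=\cos\phi$ and $w_0=\tanh(\Delta/4)$, so that $w=2w_0/(1+w_0^2)$. The last square root equals $|B(w_0e^{i\phi})|^2$, where

$$
B(z)=\sqrt{\frac{1+z}{1-z}}=\sum_{j\ge0}B_jz^j,\qquad B_{2i}=B_{2i+1}=4^{-i}\binom{2i}{i}.
$$

We have $B_0=1$ and $B_j\ge(2j)^{-1/2}$ for $j\ge1$. The Fourier coefficient of $|B(w_0e^{i\phi})|^2$ at frequency $M+1$ is therefore

$$
\sum_{j\ge0}B_jB_{j+M+1}w_0^{2j+M+1}\ge\frac{w_0^{M+1}}{\sqrt{2M+2}}.
$$

On the other hand, the average of an approximation $\mathcal A$ of order $M$ is a polynomial of degree at most $M$ in $p$. Its Fourier coefficient at this frequency vanishes. A Fourier coefficient of the averaged error cannot exceed the largest error, so letting $n\to\infty$ gives

$$
\sup_{\text{environments}}|\mathcal P(0,t)-\mathcal A|\ge\frac{w_0^{M+1}}{\sqrt{8\pi(M+1)t}}.\tag{23}
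$$

### B. A wider domain of analyticity

The number $w_0$ is the rate known for static conduction [13]. It corresponds to the strip $|\theta|<\pi$, which is twice as wide as the one used in Section IV. Estimate (12) covers this whole strip only for real $s$. To approach $w_0$ in the time domain, we enlarge the domain of (13).

Suppose that $X>0$, $\theta\alpha<0$, $|\theta|,|\alpha|<\pi$ and $|s|\ge\bar V^2$. By complex conjugation we may take $\theta>0>\alpha$. Put $\sigma=\theta/X$, assumed less than one, and

$$
Y=\frac{XU}{\Delta},\qquad \rho=\ln\frac{|J|\,e^{-W_0}}{\sqrt{|s|}\,|f|}.
$$

Then $\vartheta=\sigma Y$ and $I_2/I_1=e^{2(Y-\rho)}$. Let $\tilde\vartheta$ be the point of $[-\theta/2,\theta/2]$ nearest to $\sigma\rho$. We define

$$
H=\tfrac12\operatorname{Re}\big(e^{-i\chi}J\bar f\big),\qquad
\chi=\frac\alpha2+\tau\tilde\vartheta,\qquad \tau=\min\Big(1,\frac{|\alpha|}\theta\Big).\tag{24}
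$$

The maps $J\mapsto e^{-i\chi}J$ and $f\mapsto e^{-i\chi}\bar f$ have Lipschitz constant at most $1+\sigma<2$. Hence $H$ is locally Lipschitz away from $\xi_0$, and the first and third inequalities in (11) hold. By (3), the zeros of $f$ and $J$ form a null set wherever the solution is nontrivial, so they can be ignored in computing $H'$. From (10),

$$
-2H'\ge I_1\cos\Big(\vartheta-\tau\tilde\vartheta-\frac\alpha2\Big)+I_2\cos\Big(\vartheta-\tau\tilde\vartheta+\frac\alpha2\Big)-|\chi'||Jf|.
$$

If $\vartheta\ge\tilde\vartheta$, then $\vartheta-\tau\tilde\vartheta$ is within $\theta/2$ of $\tau\theta/2$. If $\vartheta\le\tilde\vartheta$, it is within $\theta/2$ of $-\tau\theta/2$. Also $\theta+|\alpha+\tau\theta|=\max(\theta,|\alpha|)$. Thus the second cosine in the first case, and the first cosine in the second case, are at least

$$
c_0=\cos\big[\tfrac12\max(\theta,|\alpha|)\big].
$$

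Suppose $Y\ge\rho$. Then $\vartheta\ge\tilde\vartheta$, and the second cosine is at least $c_0$. The first is at least $c_0-\sigma(Y-\rho)$, by comparison with its value at $\vartheta=\tilde\vartheta$. The resulting loss is at most

$$
\sigma(Y-\rho)I_1=\sigma(Y-\rho)e^{-2(Y-\rho)}I_2\le\sigma I/2.
$$

The case $Y\le\rho$ is symmetric. Finally, (3) and $|s|\ge\bar V^2$ give

$$
|\chi'||Jf|\le\sigma\big(|J'f|+|Jf'|+\bar V|Jf|\big)\le\tfrac32\sigma I .
$$

We conclude that (11), and with it holomorphy and the bound (13), hold with

$$
c=\frac12\cos\frac{\max(|\theta|,|\alpha|)}2-\frac{|\theta|}X\tag{25}
$$

whenever this number is positive. At large $X$, the sum of angles in (12) is thus replaced by their maximum.

### C. An expansion attaining the bound

Fix $0<\gamma<1/2$. Put $y=e^{-\kappa\Delta/2}$, so that $\kappa=0$ and $\kappa=1$ correspond to $y=1$ and $y=y_0\equiv e^{-\Delta/2}$. We map the half-plane $\operatorname{Re}y>\gamma y_0$ onto the unit disc by

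$$
z=\frac{1-y}{1+y-2\gamma y_0}.
$$

The image $z_0$ of $y_0$ satisfies $z_0<q\equiv e^{-2(1-\gamma)y_0}$. This follows from $\ln(1+a)\ge a-a^2/2$ and $-\ln(1-a)\ge a+a^2/2$ for $0\le a<1$.

We let the Laplace variable move together with the coupling. With $\ell=4y_0/\gamma$, define

$$
g(y)=\ln\frac y{y-i\ell}+\frac{i\gamma y_0}{2y},\qquad A(y)=\operatorname{Im}g(y).
$$

We choose the contour angle $\psi=A(y_0)=\arctan(4/\gamma)+\gamma/2$, which lies in $(\pi/2,\pi)$. For $s\in\Gamma$ with $\arg s\ge0$, put

$$
s(y)=s\exp\Big\{\frac{\arg s}{\psi}\,\big[g(y)-g(y_0)\big]\Big\},\qquad
F_s(z)=\hat{\mathcal P}\big(\xi,s(y);\kappa(y)\big).\tag{26}
$$

On the lower half of $\Gamma$, set $F_s(z)=\overline{F_{\bar s}(\bar z)}$. Then $F_s(z_0)$ is the physical transform. On the upper half, $\alpha=\arg s(y)$ lies in $[0,A(y)]$.

We check that (13) applies throughout. Let $\phi=\arg y$ and $\delta=\pi/2-|\phi|$, so that $\theta=-2\phi$ and $|\theta|=\pi-2\delta$. The second term of $A$ equals $\gamma y_0\cos\phi/(2|y|)$ and lies in $(0,\delta/2)$. The first term equals

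$$
\int_0^\ell\frac{\operatorname{Re}y}{|y-ia|^2}\,da
$$

and lies in $(0,\phi+\pi/2)$. There are three cases.

1. If $\phi\le0$, then $A<3\delta/2$. Estimate (12) applies, with $c\ge\sin(\delta/4)$.
2. If $\phi>0$ and $|y|\ge3\ell$, the integral is at most $\frac34\cos\phi\le\frac34\delta$. The same conclusion follows.
3. If $\phi>0$ and $|y|<3\ell$, then $\delta\ge\cos\phi>\gamma^2/12$ and $A<\pi-\delta/2$. Moreover, $\theta<0$ and $X=-2\ln|y|>\Delta-2\ln(12/\gamma)$. For $\alpha=0$ we use (12). For $\alpha>0$ we use (25), which is bounded below by a positive number provided that

$$
\Delta>\Delta_0(\gamma)\equiv2\ln\frac{12}\gamma+\frac{2\pi}{\sin(\gamma^2/48)}.
$$

Now restrict $z$ to the closed disc $|z|\le z_0/q<1$. There $X$ and $g$ are bounded and $\delta$ is bounded away from zero, by constants depending only on $\gamma$ and $\Delta$. In particular, $|s(y)|\ge|s|/C_1$. We take $\lambda=1+C_1\bar V^2t$, which ensures the condition $|s(y)|\ge\bar V^2$ needed in (25).

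By (13), $F_s$ is holomorphic on this disc and $|F_s|\le C_2\Omega|s|^{-1/2}$. Its Taylor polynomial $F_{s,M}$ of degree $M$ therefore satisfies

$$
|F_s(z_0)-F_{s,M}(z_0)|\le\frac{C_2\,\Omega}{\sqrt{|s|}}\,\frac{q^{M+1}}{1-q}.
$$

Put $\mathcal P_M^*=(2\pi i)^{-1}\int_\Gamma e^{st}F_{s,M}(z_0)\,ds$. Integrating the last bound, we find for $\Delta>\Delta_0(\gamma)$ and any drift

$$
|\mathcal P-\mathcal P^*_M|\le\frac{C\,\Omega}{\sqrt t}\exp\big[-2(1-\gamma)e^{-\Delta/2}M\big],\tag{27}
$$

where $C$ depends only on $\gamma$, $\Delta$ and $\bar V^2t$.

Since $\kappa=0$ at $z=0$, the polynomial $F_{s,M}$ is a linear combination of $\hat{\mathcal S}_0,\dots,\hat{\mathcal S}_M$ and their $s$-derivatives. Its coefficients do not involve $U$. Thus $\mathcal P^*_M$ is another resummation of the same series, and without drift it has order $M$. As $\gamma$ is arbitrary, (18), (23) and (27) give our second main result.

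**Result 2.** *For drift-free environments with diffusivity ratio at most $R$, the best convergence rate over all approximations of order $M$ obeys*

$$
\boxed{\ \frac{R^{1/4}-1}{R^{1/4}+1}\le q_*\le\frac{R^{1/2}-1}{R^{1/2}+1},\qquad
\lim_{R\to\infty}R^{1/4}\ln\frac1{q_*}=2.\ }\tag{28}
$$

The order necessary and sufficient for an error $\varepsilon/\sqrt t$ is therefore $(\frac12+o(1))R^{1/4}\ln(1/\varepsilon)$, where first $\varepsilon\to0$ and then $R\to\infty$. As $R\to1$, the logarithms of the two bounds in (28) have ratio tending to one. In that limit the simple sum (17) already has asymptotically optimal order.

## VII. DISCUSSION

We have replaced the first-order PDF of [2] by an exact series with an explicit remainder. The restrictions to weak contrast, repulsive drift, velocities proportional to $\sqrt{d_n}$ and mirror symmetry are removed. Convergence is governed by the range $\Delta$ of the potential $U$. Adding interfaces within that range does not weaken the bound, however thin the zones become.

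At large contrast, the direct resummation (17) guarantees a given accuracy at an order proportional to $R^{1/2}$. Moving the Laplace variable with the coupling reduces this to $R^{1/4}$. No expansion in groups of zones can improve either this exponent or its leading constant.

The results have several limits. They concern the continuous equation (1), and we have not estimated its difference from the lattice walk. The error-function form of the terms needs $|V_+|=|V_-|$, although the error bounds do not. For repulsive drift the factor $\Omega$ grows with distance, so bounds uniform in space depend on the Péclet number. The order $M$ counts the zones in a single term, while the number of terms still grows with $N$.

Finally, the threshold $\Delta_0(\gamma)$ is large. Estimate (27) identifies the asymptotic law, and (17) is the form suited to moderate contrast. The exact value of $q_*$ at finite $R$ remains open.
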